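\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\e}{\mathbf e}
\newcommand{\ov}{\overline}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title[The fully nonlinear Min-Oo conjecture]{Sharp rigidity and counterexamples for the fully nonlinear Min-Oo conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the monotone conditions on the eigenvalues of the Schouten tensor for which spherical caps are rigid among locally conformally flat manifolds with umbilic boundary and nonnegative scalar curvature. They are characterized by the divergence of a single integral. The manifold need only be complete, and the comparison with the cap is an inequality imposed on one boundary component. This extends theorems of Hang--Wang, Spiegel and Barbosa--Cavalcante--Espinar.

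We then show that, without conformal flatness, the fully nonlinear Min-Oo conjecture is false for every elliptic operator of class $C^{1,1}$ and in every dimension $n\geq3$. In particular, it is false for all the $\sigma_k$-curvatures. The counterexamples are standard near the equator and have sectional curvature at least $1-\epsilon$.
\end{abstract}

\maketitle

\section{Introduction}

Min-Oo \cite{O} conjectured that the hemisphere $\ov{\s^n_+}$, with its standard metric $g_0$, is the only compact manifold with scalar curvature $R_g\geq n(n-1)$ whose boundary is a totally geodesic unit sphere. Brendle, Marques and Neves \cite{BMN} disproved this for all $n\geq3$. Hang and Wang had shown that the conjecture does hold for metrics conformal to $g_0$ \cite{HW}, and also when ${\rm Ric}_g\geq(n-1)g$ \cite{HW2}.

Throughout the paper $n\geq3$, and metrics are smooth unless we say otherwise. We write $D(r)$ for a geodesic ball of radius $r$ in $\s^n$, and $H_g$ for the average of the principal curvatures of the boundary with respect to the inward normal $\nu$. Thus $\partial D(r)$ is a round sphere of radius $\sin r$ with $H=\cot r$. The conformal result of Hang and Wang was extended as follows.

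\begin{theorem}[Spiegel \cite{SP}]\label{Sp}
Let $0<r\leq\pi/2$. A compact connected locally conformally flat manifold $(M^n,g)$ is isometric to $\ov{D(r)}$ provided that
\begin{itemize}
\item[(a)] $R_g\geq n(n-1)$, and
\item[(b)] $\partial M$ is umbilic, is isometric to $\partial D(r)$, and has $H_g\geq\cot r$.
\end{itemize}
\end{theorem}

Let $\lambda_g=(\lambda_1,\dots,\lambda_n)$ be the eigenvalues of the Schouten tensor $\Sch_g$, so that $\sum\lambda_i=R_g/(2n-2)$ and $\lambda_{g_0}=\frac12\e$, where $\e=(1,\dots,1)$. Put $\Gamma_n=\{\min\lambda_i>0\}$ and $\Gamma_1=\{\sum\lambda_i>0\}$. As in \cite{BCE}, an \emph{elliptic data} $(f,\Gamma)$ consists of an open convex symmetric cone $\Gamma_n\subset\Gamma\subset\Gamma_1$ and a symmetric function $f\in C^1(\Gamma)\cap C^0(\ov\Gamma)$, homogeneous of degree one, with $f>0$ and $\nabla f\in\Gamma_n$ in $\Gamma$, $f=0$ on $\partial\Gamma$, and $f(\e)=2$. The main examples are the normalized functions $\sigma_k^{1/k}$.

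\begin{theorem}[Barbosa--Cavalcante--Espinar \cite{BCE}]\label{BCE}
For any elliptic data $(f,\Gamma)$, Theorem \ref{Sp} remains true when {\rm(a)} is replaced by $\lambda_g\in\Gamma$ and $f(\lambda_g)\geq1$.
\end{theorem}

For the scalar curvature and $r<\pi/2$ there has been recent progress without conformal flatness. Extending work of Brendle and Marques \cite{BM}, Gong and Wei \cite{GW} proved rigidity for all such $r$ among metrics close to $g_0$. Zhang and Zhao \cite{ZZ} proved it for arbitrary oriented manifolds when $r$ is small. These results reach neither the hemisphere nor the nonconcave operators of Theorem \ref{BCE}.

We ask two questions. Which curvature conditions make Theorem \ref{BCE} true? And does the fully nonlinear Min-Oo conjecture hold without conformal flatness, for instance for $\sigma_k$ with $k\geq2$? The second question is not answered by \cite{BMN}, since the gluing used there controls only the scalar curvature.

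\begin{definition}
A \emph{curvature condition} is a symmetric set $\C\subset\R^n$ with $\frac12\e\in\C$ and $\C+\ov{\Gamma_n}\subset\C$. Its \emph{characteristic function} is the nondecreasing function $\beta:[0,\infty)\to[0,\infty]$ given by
\[
\beta(s)=\sup\big\{t\geq0\,:\,(\tfrac12+s,\dots,\tfrac12+s,\tfrac12-t)\in\C\big\}.
\]
We say that $\C$ is an \emph{Osgood condition} if
\begin{equation}\label{Osgood}
\int_0^1\frac{ds}{s+\beta(s)}=+\infty .
\end{equation}
\end{definition}

An elliptic data defines the curvature condition $\{\lambda\in\Gamma: f(\lambda)\geq1\}$. Since $\nabla f(\frac12\e)=\frac2n\e$, it has $\beta(s)\leq ns$ for small $s$, so it is Osgood. So are the much weaker conditions
\begin{equation}\label{Pucci}
\C_\epsilon=\{\lambda_{\max}-\tfrac12\geq\epsilon(\tfrac12-\lambda_{\min})\},\qquad\epsilon>0,
\end{equation}
and any condition with $\beta(s)=O(s\log(1/s))$. Our first result answers the first question, and weakens the other hypotheses of Theorem \ref{BCE} at the same time.

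\begin{quote}
{\bf Theorem A.} {\it Let $\C$ be a curvature condition and $0<r\leq\pi/2$.

{\rm(1)} Suppose that $\C$ is Osgood. Let $(M^n,g)$ be a complete connected locally conformally flat manifold with umbilic boundary, such that $\lambda_g\in\C$, $R_g\geq0$ and $H_g\geq0$. Assume that, on some compact component $\Sigma$ of $\partial M$, there is a smooth function $\omega\geq0$ such that
\begin{itemize}
\item[(a)] $e^{-2\omega}g|_\Sigma$ has constant sectional curvature $1/\sin^2r$, and
\item[(b)] $H_g\geq\cot r$, either on all of $\Sigma$ or at one zero of $\omega$.
\end{itemize}
Then $(M,g)$ is isometric to $\ov{D(r)}$.

{\rm(2)} Suppose that $\C$ is not Osgood. Then $\ov{D(r)}$ carries a locally conformally flat metric of nonconstant curvature, equal to $g_0$ near the boundary, with $\lambda_g\in\C$ and $R_g>0$.}
\end{quote}

\begin{remark}
Theorem \ref{BCE} is contained in the case $\omega=0$, since $\Gamma\subset\Gamma_1$ forces $R_g>0$. In that case, given $H_g\geq0$, the bound $H_g\geq\cot r$ is now needed at a single point. We assume no curvature bound at infinity, and nothing on the topology or the intrinsic geometry of the other boundary components.
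\end{remark}

Our second result gives a negative answer to the second question.

\begin{quote}
{\bf Theorem B.} {\it Let $n\geq3$, $K>0$ and $\epsilon>0$. There is a smooth metric $g$ on $\ov{\s^n_+}$ such that
\begin{itemize}
\item[(a)] $g=g_0$ in a neighborhood of $\partial\s^n_+$;
\item[(b)] at each point, $\lambda_g\in\frac12\e+\mathcal B_K+\ov{\Gamma_n}$, where
\[
\mathcal B_K=\{\mu\in\R^n:\textstyle\sum\mu_i\geq K|\mu|^2\};
\]
\item[(c)] $R_g>n(n-1)$ somewhere, and all sectional curvatures are at least $1-\epsilon$.
\end{itemize}
Consequently, for every elliptic data $(f,\Gamma)$ with $f$ of class $C^{1,1}$ near $\frac12\e$, Min-Oo's conjecture is false for metrics with $\lambda_g\in\Gamma$ and $f(\lambda_g)\geq1$.}
\end{quote}

To see the last assertion, note that $\mathcal B_K$ is a ball of diameter $\sqrt n/K$, and that $f(\frac12\e+\mu)\geq1+\frac2n\sum\mu_i-C|\mu|^2$ for small $\mu$. So (b) implies $\lambda_g\in\Gamma$ and $f(\lambda_g)\geq1$ when $K$ is large. Taking $f=2\sigma_n^{1/n}$ and using Maclaurin's inequalities, we get one metric with
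\[
\lambda_g\in\Gamma_n\qquad\text{and}\qquad\sigma_k(\lambda_g)\geq2^{-k}\tbinom nk\quad\text{for all }k=1,\dots,n .
\]
By (a), conformal flatness cannot be removed from Theorem \ref{BCE} for $r$ near $\pi/2$ either. By (c), the Ricci bound in \cite{HW2} cannot be lowered to $n-1-\epsilon$, even if one adds $R_g\geq n(n-1)$.

In Section \ref{sharp} we show that umbilicity cannot be replaced by strict convexity in Theorem \ref{BCE}, and that $R_g\geq0$ cannot be deleted from Theorem A.

\begin{remark}
Some assumption on the curvature condition is needed in Theorem B, because ${\rm Ric}_g\geq(n-1)g$ is a curvature condition for which the conjecture holds. We do not decide whether the conjecture holds for some elliptic data that is $C^1$ but not $C^{1,1}$.
\end{remark}

The proof of Theorem A slides a family of round metrics below $g$. This is an analytic form of the sliding of spherical caps in \cite{BCE}. The reduction to the sphere by doubling follows \cite{LN,SP}. The criterion \eqref{Osgood} is modeled on the characterization by Harvey and Lawson \cite{HL} of the strong maximum principle for equations $F(D^2u)=0$.

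The proof of Theorem B starts from the second order deformation of \cite{BMN}. The new point is that its boundary can be made umbilic at an arbitrarily small cost in the $L^2$ norm of the linearized Schouten tensor, provided the norm is weighted by the height function. Once the metric is conformal to $g_0$ near the boundary, it can be glued to $g_0$ with control of the whole Schouten tensor.

\section{Preliminaries}

\subsection{Conformal metrics and rotational models}

If $g=e^{2\rho}\bar g=v^{-2}\bar g$, then, with derivatives taken with respect to $\bar g$,
\begin{equation}\label{conf}
\begin{split}
g^{-1}\Sch_g&=v\nabla^2v-\tfrac12|\nabla v|^2I+v^2\,\bar g^{-1}\Sch_{\bar g},\\
H_g&=e^{-\rho}(H_{\bar g}-\partial_\nu\rho).
\end{split}
\end{equation}
For a locally conformally flat metric, the sectional curvature of the plane spanned by orthonormal vectors $e_1,e_2$ is $\Sch_g(e_1,e_1)+\Sch_g(e_2,e_2)$.

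Consider $g=dz^2+\varphi(z)^2g_{\s^{n-1}}$, where $\varphi_z^2=1-\varphi^2(1+2y(\varphi))$ for some $C^1$ function $y$. Where $\varphi_z\neq0$, the tangential and radial sectional curvatures are $1+2y$ and $1+2y+\varphi y'$. Hence
\begin{equation}\label{rot}
\lambda_g=\big(\tfrac12+y,\dots,\tfrac12+y,\ \tfrac12+y+\varphi\,y'(\varphi)\big).
\end{equation}

\begin{definition}
Let $\rho$ be continuous on an open subset of $\s^n$. We call $e^{2\rho}g_0$ a \emph{weak supersolution} to $\C$ if the following holds. Whenever a $C^2$ function $\tilde\rho$ satisfies $\tilde\rho\leq\rho$ near a point $x$ and $\tilde\rho(x)=\rho(x)$, the function $\rho$ is differentiable at $x$ and $\lambda_{e^{2\tilde\rho}g_0}(x)\in\C$.
\end{definition}

By \eqref{conf} and the monotonicity of $\C$, a $C^2$ metric with $\lambda_g\in\C$ is a weak supersolution.

\subsection{The double and its developing map}

We use the Liouville theorem of Schoen and Yau \cite{SY}, whose remaining cases were settled by Lesourd, Unger and Yau \cite{LUY} and by Chodosh and Li.

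\begin{theorem}[{\cite[Corollary 4]{CL}}]\label{Liouville}
Let $(N^n,g)$ be a complete connected manifold without boundary with $R_g\geq0$. Any conformal immersion $\Psi:N\to\s^n$ is injective, and $\partial\Psi(N)$ has zero Newtonian capacity.
\end{theorem}

A closed set of zero capacity does not disconnect the sphere, so here $\partial\Psi(N)=\s^n\setminus\Psi(N)$.

Let $(M,g)$ be complete, connected and locally conformally flat, with nonempty umbilic boundary. Near a boundary point, a conformal chart can be chosen to take $M$ to the half-space $\{x_n\geq0\}$. Reflecting these charts gives a smooth flat conformal structure on the double $\hat M$. The doubled metric $\hat g$ is complete and continuous. In a reflected chart its conformal factor is even in $x_n$ and smooth on $\{x_n\geq0\}$.

\begin{lemma}\label{develop}
Assume moreover that $R_g\geq0$, $H_g\geq0$ and $\lambda_g\in\C$. Then the developing map identifies the universal cover of $\hat M$ with $\s^n\setminus\Lambda$, for a closed set $\Lambda$. The lift $e^{2\rho}g_0$ of $\hat g$ is a weak supersolution to $\C$ on $\s^n\setminus\Lambda$, and $\rho(x)\to+\infty$ as $x\to\Lambda$.
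\end{lemma}

\begin{proof}
In a flat chart write $\hat g=u^{4/(n-2)}|dx|^2$. Then $\Delta u\leq0$ away from $\partial M$, and $\partial_nu\leq0$ at $x_n=0^+$. So $-\Delta u$ is a nonnegative measure, the sum of a locally bounded density on $\R^n$ and one on $\{x_n=0\}$.

\emph{Step 1: injectivity.} By the covariance of the conformal Laplacian, we may regard $u$ and $m=-\Delta u$ as globally defined conformal densities on $\hat M$. Let $\{\chi_i\}_{i\geq1}$ be a partition of unity with compact supports, subordinate to a locally finite cover by flat charts. In the $i$-th chart let $P_i$ be the Newtonian potential of $\chi_im$, which is continuous. Put $v_i=P_i-P_i*j_i$, where $j_i$ is a radial mollifier. If $j_i$ has small enough support, then $|v_i|\leq2^{-i-1}u$, and $v_i$ is compactly supported in the chart by the mean value property.

The density $\tilde u=u-\sum v_i$ satisfies $\tilde u\geq u/2$. Moreover $-\Delta\tilde u=\sum(\chi_im)*j_i$ is smooth and nonnegative. Hence $\tilde u$ defines a smooth complete conformal metric on $\hat M$ with nonnegative scalar curvature. Theorem \ref{Liouville}, applied to the universal cover, gives the identification with $\s^n\setminus\Lambda$, where $\Lambda$ has zero capacity.

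\emph{Step 2: the supersolution property.} Only points over $\partial M$ need attention. Work in a reflected chart, and let $\rho$ denote here the logarithm of the conformal factor in that chart. If $\tilde\rho$ touches $\rho$ from below at $0$, then $\pm\partial_n\tilde\rho(0)\leq\partial_n\rho(0^+)\leq0$. So these derivatives vanish, and $\rho$ is differentiable at $0$. On $\{x_n\geq0\}$ the function $\rho-\tilde\rho$ is nonnegative and vanishes to first order at $0$. Its Hessian at $0$ is then nonnegative on a half-space of directions, hence on all directions. Now \eqref{conf} and the monotonicity of $\C$ apply.

\emph{Step 3: blow-up at $\Lambda$.} Take stereographic coordinates centered at a point of $\Lambda$, and suppose that $u(x_j)$ is bounded along a sequence $x_j\to0$. As $\Lambda$ has zero capacity, $u$ extends to a positive superharmonic function on $\R^n$ \cite[Theorem 5.2.1]{AG}. Put $q=\frac2{n-2}<\frac n{n-2}$. The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied to the truncations of $u$, gives $\int_{B_\tau}u^q\leq C\tau^n$ for all $\tau\leq1$. Summing over dyadic annuli, we get
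\[
\int_{B_1}u^q|x|^{1-n}\,dx<\infty .
\]
So for almost every $x\in B_1$ we have $x\notin\Lambda$, and the integral of $u^q$ along the segment from $x$ to $0$ is finite. Following this segment until it first meets $\Lambda$ gives a divergent curve of finite length. This contradicts completeness.
\end{proof}

\section{The case of the hemisphere}

For metrics conformal to $g_0$ on the hemisphere, the conditions $R_g\geq0$ and $H_g\geq0$ play no role.

\begin{theorem}\label{hemi}
Let $\C$ be an Osgood condition and $0<r\leq\pi/2$. Let $\rho:\ov{\s^n_+}\to(-\infty,+\infty]$ be continuous, and finite and $C^1$ near $\partial\s^n_+$. Assume that $g=e^{2\rho}g_0$ is a weak supersolution to $\C$ on $\s^n_+\cap\{\rho<\infty\}$, and that
\begin{itemize}
\item[(a)] $e^\rho\geq\sin r$ on $\partial\s^n_+$, and
\item[(b)] $H_g\geq\cot r$, either on all of $\partial\s^n_+$ or at one boundary point where $e^\rho=\sin r$.
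\end{itemize}
Then $e^\rho=\sin r/(1+x_{n+1}\cos r)$ everywhere. In particular, $(\ov{\s^n_+},g)$ is isometric to $\ov{D(r)}$.
\end{theorem}

\begin{proof}
Define $g_s=e^{2\rho_s}g_0$ by
\[
e^{\rho_s}=\frac{\sin s}{1+x_{n+1}\cos s}\quad(0<s\leq\tfrac\pi2),\qquad\rho_s=s-\tfrac\pi2\quad(s\geq\tfrac\pi2).
\]
For $s\leq\pi/2$, the space $(\ov{\s^n_+},g_s)$ is isometric to $\ov{D(s)}$, and $H_{g_s}=\cot s$. For $s>\pi/2$ it is a hemisphere of curvature less than one, and $H_{g_s}=0$. On $\ov{\s^n_+}$ the functions $\rho_s$ increase strictly and continuously from $-\infty$ to $+\infty$. Let $s$ be the largest value with $\rho_s\leq\rho$. Then $\rho=\rho_s$ at some point. By (a) and the monotonicity in $s$, contact on the boundary forces $s\geq r$.

Suppose that there is no interior contact. At each boundary contact point, Lemma \ref{Hopf} gives $\partial_\nu(\rho-\rho_s)>0$, and therefore
\[
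H_g<H_{g_s}\leq\cot r .
\]
This contradicts the first alternative in (b). Under the second alternative, the given point shows that $s\leq r$. So $s=r$, that point is a contact point, and we reach the same contradiction.

Hence there is an interior contact point, and Lemma \ref{SMP} yields $\rho\equiv\rho_s$. In particular $s\geq r$. Condition \eqref{Osgood} forces $\beta(0)=0$, so $\C$ contains no vector $t\e$ with $t<\frac12$. Thus $s\leq\pi/2$. Finally, (b) gives $\cot s\geq\cot r$, and so $s=r$.
\end{proof}

\section{Proof of Theorem A}

\subsection{$\C$ is Osgood}

Apply Lemma \ref{develop}. The preimage of $\partial M$ is a properly embedded umbilic hypersurface in $\s^n\setminus\Lambda$, whose components we call \emph{walls}. By (a), $\Sigma$ has finite fundamental group. So a wall $S$ lying over $\Sigma$ is compact, and hence is a round sphere.

The lift of $e^{-2\omega}g|_\Sigma$ to $S$ is conformal to the standard metric and has constant curvature $1/\sin^2r$. Conformal diffeomorphisms between round hyperspheres extend to M\"obius transformations of $\s^n$. We may therefore assume that $S=\partial\s^n_+$ and that this lift is $(\sin^2r)\,g_0|_S$. Thus $e^\rho=e^\omega\sin r$ on $S$.

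Set $\rho=+\infty$ on $\Lambda$. All the hypotheses of Theorem \ref{hemi} hold. So $\Lambda$ misses $\ov{\s^n_+}$, the function $\rho$ is smooth there, and $(\ov{\s^n_+},e^{2\rho}g_0)$ is isometric to $\ov{D(r)}$.

Suppose that a wall meets the open hemisphere. It is disjoint from $S$, so it is a compact hypersurface in $\s^n_+$. The metric is smooth across it and locally symmetric under reflection in it, so the wall is totally geodesic. This is impossible, because $D(r)$ contains no great circle.

It follows that $\ov{\s^n_+}$ is a component of the preimage of one copy of $M$, and so it is the Riemannian universal cover of $M$. By Brouwer's theorem each deck transformation has a fixed point. Hence the covering is trivial, which proves (1).

\subsection{$\C$ is not Osgood}

Since $\beta$ is nondecreasing and the integral in \eqref{Osgood} converges, the numbers
\[
T_k=\frac1{k^2}+\frac{2^{1-k}}{2^{-k}+\beta(2^{-k})}
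\]
are summable. Fix a large $k_0$. Place consecutive intervals $[\tau_k,\tau_k+T_k]$, $k\geq k_0$, on the real line, so that they accumulate at $\tau_\infty=\log(\frac12\sin r)$. Let $\chi:[0,1]\to[0,1]$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ near $1$, with $|\chi'|\leq2$. Define
\[
y(\tau)=2^{-k}\Big(1+\chi\Big(\frac{\tau-\tau_k}{T_k}\Big)\Big)\quad\text{on }[\tau_k,\tau_k+T_k],
\]
and put $y=2^{1-k_0}$ for $\tau\leq\tau_{k_0}$ and $y=0$ for $\tau\geq\tau_\infty$. On the $k$-th interval the $j$-th derivative of $y$ is $O(2^{-k}k^{2j})$. So $y$ is smooth, and it is $C^1$-small for large $k_0$. By the choice of $T_k$, wherever $y>0$ we have
\begin{equation}\label{slow}
-(y+\dot y)<\beta(y).
\end{equation}

Put $\tau=\log\varphi$, where $\varphi$ is the sine of the distance to the center of $D(r)$. On $\{\varphi\leq\frac12\sin r\}$ replace $g_0$ by
\[
g=\frac{d\varphi^2}{1-\varphi^2(1+2y)}+\varphi^2g_{\s^{n-1}} .
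\]
The resulting metric is smooth and locally conformally flat. Its curvature is a constant greater than one near the center, and $g=g_0$ near the boundary. By \eqref{rot} and \eqref{slow} we have $\lambda_g\in\C$, and $R_g>0$ for large $k_0$. This proves (2). \qed

\section{Proof of Theorem B}

In this section $\Sigma=\partial\s^n_+$, $s$ is the distance to $\Sigma$, and $V=x_{n+1}=\sin s$. Thus $g_0=ds^2+\cos^2s\,g_\Sigma$ near $\Sigma$. Norms, derivatives and integrals refer to $g_0$, and unlabeled integrals are over $\s^n_+$. We write $\tr_T$ for the trace on the level sets of $s$, and we set
\[
E_g=\Sch_g-\tfrac12g .
\]
The symbols $DR$, $D^2R$ and $DE$ denote derivatives at $g_0$ of $g\mapsto R_g$ and $g\mapsto E_g$. Recall that
\[
DR(k)=\dv\dv k-\Delta\tr k-(n-1)\tr k .
\]
In particular $DR(2wg_0)=-2(n-1)(\Delta+n)w$. Since $\nabla^2V=-Vg_0$, and since $V=0$ and $\nabla V=\nu$ on $\Sigma$, integration by parts gives
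\begin{equation}\label{static}
\int V\,DR(k)=-\int_\Sigma\tr_Tk .
\end{equation}
The Dirichlet kernel of $\Delta+n$ on $\s^n_+$ is spanned by $V$.

The main step is the following theorem.

\begin{theorem}\label{umbilic}
For every $K>0$ there are metrics $g$ on $\ov{\s^n_+}$, arbitrarily close to $g_0$ in $C^\infty$, such that
\begin{itemize}
\item[(a)] $\tr_gE_g>K|E_g|_g^2$ on $\ov{\s^n_+}$, and
\item[(b)] $g$ is conformal to $g_0$ near $\Sigma$, with $g=g_0$ and $H_g>0$ on $\Sigma$.
\end{itemize}
\end{theorem}

\subsection{The variation of Brendle, Marques and Neves}

The material of this subsection comes from \cite{BMN}. We include short proofs.

\begin{lemma}\label{eta}
There is $\eta\in C^\infty(\Sigma)$ such that $p:=\Delta_\Sigma\eta+(n-1)\eta$ is positive and $\int_\Sigma\eta p<0$.
\end{lemma}

\begin{proof}
Let $p$ be smooth, positive and even, with integral one. Let $p_\ell$ be its component in the spherical harmonics of degree $\ell$. The equation has a unique even solution $\eta$, and
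\[
-\int_\Sigma\eta p=\sum_{\ell\geq2\text{ even}}\frac{\|p_\ell\|_{L^2}^2}{\ell(\ell+n-2)-(n-1)}-\frac1{(n-1)|\Sigma|}.
\]
Let $p$ concentrate at a pair of antipodal points. For each even $\ell$, $\|p_\ell\|^2_{L^2}$ tends to $d_\ell/|\Sigma|$, where $d_\ell$ is the dimension of the space of harmonics of degree $\ell$. Since $n\geq3$, we have $d_\ell\geq2\ell+1$. So the sum tends to $+\infty$.
\end{proof}

Let $X$ be a smooth vector field on $\s^n$ equal to $\eta\,\partial_s-\tan s\,\nabla^\Sigma\eta$ near $\Sigma$, and let $h_0=\mathcal L_Xg_0$. Near $\Sigma$ one computes
\begin{equation}\label{h0}
h_0=-\sin(2s)\,(\nabla^2_\Sigma\eta+\eta\,g_\Sigma).
\end{equation}
The flow of $X$ pulls $g_0$ back to the round metrics $g_0+th_0+\frac12t^2\mathcal L_Xh_0+O(t^3)$. Hence
\[
DR(h_0)=0,\qquad DE(h_0)=0,\qquad D^2R(h_0,h_0)=-DR(\mathcal L_Xh_0).
\]
On $\Sigma$ we have $h_0=0$, and so $\tr_T\mathcal L_Xh_0=-2\eta p$ there. By \eqref{static},
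\begin{equation}\label{gain}
\int V\,D^2R(h_0,h_0)=-2\int_\Sigma\eta p>0 .
\end{equation}

\subsection{Making the boundary umbilic}

Put $a=-p/(n-1)<0$, regarded as a function independent of $s$, and define
\[
Z=h_0-2s\,a\,g_0
\]
near $\Sigma$. By \eqref{h0},
\begin{equation}\label{Z}
Z=O(s),\qquad\tr_TZ=-2p(\tan s-s)=O(s^3).
\end{equation}
Fix a smooth function $\psi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$ put
\[
\zeta(s)=\psi\Big(\frac{\log s}{\log\delta}\Big),\qquad h_1=h_0-\zeta Z .
\]
Then $h_1=h_0$ for $s\geq\delta$, and $h_1=2sa\,g_0$ for $s\leq\delta^2$. The function $\zeta'$ is supported in $[\delta^2,\delta]$, and
\begin{equation}\label{zeta}
s|\zeta'|+s^2|\zeta''|\leq C/|\log\delta| .
\end{equation}
Here and below, $C$ is independent of $\delta$. In particular,
\begin{equation}\label{h1}
|h_1|\leq Cs,\qquad|\nabla h_1|\leq C,\qquad|\nabla^2h_1|\leq C/s .
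\end{equation}

\begin{quote}
{\bf Claim A:} {\it $DR(h_1)$ is supported in $\{s\leq\delta\}$, and $|DR(h_1)|\leq C$.}
\end{quote}

\begin{proof}[Proof of Claim A]
We have $DR(h_1)=-DR(\zeta Z)$, and
\begin{align*}
DR(\zeta Z)={}&\zeta\,DR(Z)-\zeta''\tr_TZ+2\zeta'\big[(\dv Z)(\partial_s)-\partial_s\tr Z\big]\\
&+\zeta'\big[\langle\nabla^2s,Z\rangle-(\Delta s)\tr Z\big].
\end{align*}
The tangential covariant derivatives of $Z$ vanish on $\Sigma$, so the first bracket equals $-\partial_s\tr_TZ=0$ there. Thus both brackets are $O(s)$. The claim follows from \eqref{Z} and \eqref{zeta}.
\end{proof}

Since $h_1=0$ on $\Sigma$, \eqref{static} gives $\int V\,DR(h_1)=0$. So there is a unique smooth function $w$ with
\[
2(n-1)(\Delta+n)w=DR(h_1),\qquad w|_\Sigma=0,\qquad\int Vw=0 .
\]
Fix $m>n$. By Claim A and elliptic estimates, $\|w\|_{W^{2,m}}\leq C\delta^{1/m}$. Hence $w\to0$ in $W^{2,2}$ and in $C^1(\ov{\s^n_+})$ as $\delta\to0$. The tensor
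\[
h=h_1+2w\,g_0
\]
vanishes on $\Sigma$ and satisfies $DR(h)=0$.

\begin{quote}
{\bf Claim B:} {\it As $\delta\to0$,
\[
\int V|DE(h)|^2\to0,\qquad\int V\,D^2R(h,h)\to\int V\,D^2R(h_0,h_0).
\]}
\end{quote}

\begin{proof}[Proof of Claim B]
The operator $DE$ is linear of second order, and $DE(h)=-DE(\zeta Z)+DE(2wg_0)$. By \eqref{Z} and \eqref{zeta},
\[
\int V|DE(h)|^2\leq C\delta^2+\frac C{|\log\delta|^2}\int_{\delta^2}^\delta\frac{ds}s+C\|w\|^2_{W^{2,2}}\longrightarrow0 .
\]
For the second limit, the expression of the scalar curvature in coordinates gives
\[
|D^2R(k,l)|\leq C\big(|k||\nabla^2l|+|l||\nabla^2k|+|\nabla k||\nabla l|+|k||l|\big).
\]
By \eqref{h1}, the function $D^2R(h_1,h_1)-D^2R(h_0,h_0)$ is bounded independently of $\delta$. It is supported in $\{s\leq\delta\}$, so its integral against $V$ tends to zero. The remaining terms involve $w$. Their integrals against $V$ tend to zero because $h_1$, $\nabla h_1$ and $V\nabla^2h_1$ are uniformly bounded and $w\to0$ in $W^{2,2}$.
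\end{proof}

\begin{proof}[Proof of Theorem \ref{umbilic}]
Put $K'=2(n-1)K$ and
\[
Q=\tfrac12D^2R(h,h)-K'|DE(h)|^2 .
\]
By \eqref{gain} and Claim B, we can fix $\delta$ so small that
\[
c_0:=\frac{\int VQ}{\int V}>0\qquad\text{and}\qquad a+\partial_\nu w<0\ \text{ on }\Sigma .
\]
Solve $2(n-1)(\Delta+n)w_2=Q-c_0$ with $w_2|_\Sigma=0$, and set
\[
g_t=g_0+th+2t^2w_2\,g_0 .
\]
Since $DR(h)=0$ and $E_{g_0}=0$, we have, uniformly on $\ov{\s^n_+}$,
\[
R_{g_t}-n(n-1)-K'|E_{g_t}|_{g_t}^2=c_0t^2+O(t^3).
\]
As $R_g-n(n-1)=2(n-1)\tr_gE_g$, this gives (a) for small $t>0$. On $\{s\leq\delta^2\}$,
\[
g_t=\big(1+2t(sa+w)+2t^2w_2\big)g_0 .
\]
The factor equals $1$ on $\Sigma$, and its inward derivative there is negative for small $t>0$. This gives (b).
\end{proof}

\subsection{Gluing to the standard metric}

Let $g_1$ be given by Theorem \ref{umbilic}, so close to $g_0$ that its sectional curvatures exceed $1-\epsilon$ and its Schouten eigenvalues exceed $\frac12\max(1-\epsilon,0)$. Near $\Sigma$ write $g_1=v_1^{-2}g_0$. Then $v_1=1$ and $\partial_\nu v_1>0$ on $\Sigma$, so $v_1>1$ on $\{s=s_0\}$ for some small $s_0$.

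Multiply $g_1$ by a constant slightly greater than one. All the strict curvature inequalities persist, and now there is $\gamma>0$ with
\[
v_1<1-\gamma\ \text{ on }\Sigma,\qquad v_1>1+\gamma\ \text{ on }\{s=s_0\}.
\]
Choose a smooth convex function $\theta$ with $\theta(\tau)=1$ for $\tau\leq1-\gamma$ and $\theta(\tau)=\tau$ for $\tau\geq1+\gamma$. Define
\[
g=v^{-2}g_0,\quad v=\theta(v_1),\quad\text{on }\{s\leq s_0\},\qquad g=g_1\quad\text{elsewhere}.
\]
This metric is smooth and equals $g_0$ near $\Sigma$. On $\{s\geq s_0\}$ it satisfies (b) and (c) of Theorem B, with $R_g>n(n-1)$.

Fix a point of the collar. Put $\alpha=\theta'(v_1)$ and $\alpha_0=v-\alpha v_1$, so that $\tau\mapsto\alpha\tau+\alpha_0$ is a tangent line to $\theta$. By convexity $\alpha\geq0$ and $\alpha_0\geq0$. Also $\alpha+\alpha_0\geq1$, because the function $\theta(\tau)+(1-\tau)\theta'(\tau)$ is nondecreasing for $\tau<1$, is nonincreasing for $\tau>1$, and equals $1$ for $|\tau-1|\geq\gamma$. Furthermore,
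\[
\nabla v=\alpha\nabla v_1,\qquad\nabla^2v\geq\alpha\nabla^2v_1,\qquad\alpha^2/v\leq\alpha/v_1 .
\]
Write $A=g^{-1}\Sch_g$ and $A_1=g_1^{-1}\Sch_{g_1}$. By \eqref{conf},
\[
\frac Av=\nabla^2v-\frac{|\nabla v|^2}{2v}I+\frac v2I\ \geq\ \frac\alpha{v_1}A_1+\frac{\alpha_0}2I .
\]
The Cauchy--Schwarz inequality gives
\[
v\Big(\frac\alpha{v_1}+\alpha_0\Big)=(\alpha v_1+\alpha_0)\Big(\frac\alpha{v_1}+\alpha_0\Big)\geq(\alpha+\alpha_0)^2\geq1 .
\]
Since $A_1$ is positive definite, it follows that
\[
A\geq\tfrac12I+\vartheta\,(A_1-\tfrac12I)\qquad\text{for some }\vartheta\in[0,1].
\]
The eigenvalues of $A_1-\frac12I$ lie in $\mathcal B_K$, which is convex and contains $0$. This proves (b) in the collar. It also shows that $A\geq\frac12(1-\epsilon)I$. Since $g$ is conformally flat in the collar, its sectional curvatures there are at least $1-\epsilon$. Theorem B is proved. \qed

\section{Necessity of the remaining hypotheses}\label{sharp}

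\subsection{Umbilicity}

The Ricci curvature theorem of \cite{HW2} asks only for a convex boundary. The analogous strengthening of Theorem \ref{BCE} is false.

\begin{proposition}\label{convex}
For each $r\in(0,\pi/2]$ there are an elliptic data $(f,\Gamma_n)$, with $f$ smooth in $\Gamma_n$, and a locally conformally flat metric $g$ on the closed ball with the following properties: $\lambda_g\in\Gamma_n$, $f(\lambda_g)>1$, the boundary is isometric to $\partial D(r)$, and all its principal curvatures exceed $\cot r$.
\end{proposition}

\begin{proof}
For small $\delta>0$ let $\varphi(z)=\delta+\sqrt{1+\delta^2}\cos z$, and consider on $\{\varphi>0\}$ the metric
\[
g=dz^2+\varphi^2(d\theta^2+\sin^2\theta\,g_{\s^{n-2}}).
\]
Formula \eqref{rot} holds with $y=-\delta/\varphi$. So $\lambda_g=(\frac12-\frac\delta\varphi,\dots,\frac12-\frac\delta\varphi,\frac12)$. Put $k=1-2\delta/\varphi$, $\ell=\sin r$, $c=\cot r$ and
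\[
\kappa=\sqrt{\ell^{-2}-k}=\sqrt{c^2+2\delta/\varphi}.
\]
In the $(z,\theta)$-plane with metric $dz^2+\varphi^2d\theta^2$, the orbit radius $\varrho=\varphi\sin\theta$ has gradient $Y=(\varphi'\sin\theta,\cos\theta)$ in the obvious orthonormal frame. One has $|Y|^2=1-k\varrho^2$. Let $JY=(\cos\theta,-\varphi'\sin\theta)$.

We construct a curve, for $|\sigma|\leq\pi\ell/2$, by prescribing
\[
\varrho=\ell\cos\frac\sigma\ell,\qquad\theta=\arcsin\frac\varrho\varphi,\qquad\dot z=\frac{\dot\varrho\,\varphi'\sin\theta+\varrho\kappa\cos\theta}{1-k\varrho^2},\qquad z(0)=0 .
\]
Its velocity is $T=(\dot\varrho\,Y+\varrho\kappa\,JY)/|Y|^2$, which is a unit vector. Hence $|z|\leq|\sigma|$ and $\varphi\geq\delta+\cos\sigma>\varrho$, so the solution exists on the whole interval. The function $z$ is odd and strictly increasing. About each endpoint, $z$ extends evenly and $\theta$ oddly.

The curve therefore generates a smooth embedded sphere, bounding a ball $M\subset\{\theta<\pi/2\}$. The induced metric $d\sigma^2+\varrho^2g_{\s^{n-2}}$ is round of radius $\ell$. The principal curvature along the orbits is $\langle T,JY\rangle/\varrho=\kappa>c$. If $\kappa_1$ is the remaining one, the Gauss equation gives
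\[
\kappa\kappa_1\geq\ell^{-2}-(1-\delta/\varphi)=c^2+\delta/\varphi>c\kappa .
\]
So $\kappa_1>c$ as well.

Next, $\varphi>2\delta$ on $M$ for small $\delta$. If $r<\pi/2$, this follows from $\varphi\geq\cos(\pi\ell/2)$. If $r=\pi/2$, then $\theta(0)\to\pi/2$ as $\delta\to0$, and Cauchy--Schwarz gives
\[
\frac\pi2-z\Big(\frac\pi2\Big)\geq\frac12\int_0^{\pi/2}\varphi^2\dot\theta^2\,d\sigma\geq\frac{\theta(0)^2}{2\int_0^{\pi/2}(\delta+\cos\sigma)^{-2}d\sigma}=\Big(\frac{\pi^2}8+o(1)\Big)\delta .
\]
Hence $\varphi\geq(1+\pi^2/8+o(1))\delta>2\delta$. In both cases $\lambda_g\in\Gamma_n$ on $M$.

Now fix $\delta$, solve the same equation with $\ell$ replaced by a slightly larger $\ell'$, and multiply the metric by $(\ell/\ell')^2$. The strict inequalities persist by continuous dependence. The boundary again has radius $\sin r$, and now $\lambda_{\max}>\frac12$ on $M$. The functions
\[
f_j(\lambda)=2\Big(\frac1n\sum\lambda_i^j\Big)^{(j-1)/j^2}(\lambda_1\cdots\lambda_n)^{1/(jn)}
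\]
define elliptic data on $\Gamma_n$, and converge locally uniformly to $2\lambda_{\max}$. Take $f=f_j$ with $j$ large.
\end{proof}

The function $f$ above is not concave, and we make no claim about convex boundaries for the scalar curvature.

\subsection{The sign of the scalar curvature}

\begin{proposition}\label{sign}
For each $r\in(0,\pi/2]$ there is a compact connected locally conformally flat manifold with infinite fundamental group that satisfies all the hypotheses of Theorem A{\rm(1)} except $R_g\geq0$, with $\C=\C_\epsilon$ as in \eqref{Pucci} for some $\epsilon>0$.
\end{proposition}

\begin{proof}
Let $N^{n-1}$ be a closed hyperbolic manifold containing an embedded ball of radius $3$, and let $d$ be the distance to its center $p$. Choose a smooth function $m(d)$ with $m=d$ for $d\leq1$, with $0\leq m'<1$ for $d>1$, and constant for $d\geq2$. For $0<b<1$, consider on $(\R/4\pi\mathbb Z)\times N$ the locally conformally flat metric
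\[
g=v^{-2}(dz^2+g_N),\qquad v=\frac{\cosh m(d)-b\cos z}{\sqrt{1-b^2}} .
\]
The product metric has Schouten eigenvalue $\frac12$ in the $z$-direction. For the unit vector $e=v\,\partial_z$, formula \eqref{conf} gives
\begin{equation}\label{ee}
\Sch_g(e,e)=\frac12+\frac{(1-m'^2)\sinh^2m}{2(1-b^2)} .
\end{equation}

On $\{d\leq1\}$ the metric has constant curvature one. Indeed, $(\cosh d)^{-2}(dz^2+g_{\mathbb H^{n-1}})$ with $z$ taken modulo $2\pi$ is the standard metric of $\s^n\setminus\s^{n-2}$, with $x_{n+1}=\cos z/\cosh d$. So $g$ is the pullback of the round metric $(1-b^2)(1-bx_{n+1})^{-2}g_0$, which concentrates at the north pole as $b\to1$. For $b$ near $1$, the set $\{d<1\}$ thus contains disjoint closed spherical caps of radius $\pi-r/2$ centered at $(0,p)$ and $(2\pi,p)$.

Let $M$ be the complement of the open cap of radius $\pi-r$ about $(0,p)$. Its boundary is umbilic and isometric to $\partial D(r)$, with $H_g=\cot r$. Let $U$ be the interior of $M\cap\{d\leq1\}$. It contains a cap larger than a hemisphere, so its first Dirichlet eigenvalue is less than $n$. Let $\xi_1>0$ be the first eigenfunction, and let $\xi_2$ be a smooth function with $\xi_2=0$ and $\Delta\xi_2>0$ on $\partial U$. For small $\gamma>0$, the function $\xi=-\xi_1-\gamma\xi_2$ satisfies
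\begin{equation}\label{xi}
-(\Delta+n)\xi>0\ \text{ on }\ov U,\qquad\xi=0\ \text{ and }\ \partial_\nu\xi<0\ \text{ on }\partial U .
\end{equation}
Extend $\xi$ smoothly to $M$, and put $g_t=e^{2t\xi}g$.

On $\ov U$, the first variation of $g_t^{-1}\Sch_{g_t}$ is $-\nabla^2\xi-\xi I$, which has positive trace. So $\lambda_{\max}>\frac12$ on $\ov U$ for small $t>0$. On $\{d=1\}$, the vector $e$ is tangent to $\partial U$, and the normal part of $\nabla_ee$ is that of $\nabla\log v$, which points out of $U$. Hence $-\nabla^2\xi(e,e)=d\xi(\nabla_ee)>0$ there. Together with \eqref{ee}, this gives $\lambda_{\max}>\frac12$ on a fixed neighborhood of $\{d=1\}$ for small $t>0$. On the rest of $M$, the right side of \eqref{ee} exceeds $\frac12$ by a fixed amount.

Thus $\lambda_{\max}>\frac12$ on $M$ for small $t>0$, and by compactness $\lambda_{g_t}\in\C_\epsilon$ for some $\epsilon>0$. By \eqref{xi}, the boundary metric is unchanged and $H_{g_t}>\cot r$.
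\end{proof}

\begin{remark}
If $r>\pi/2$, a function $\xi$ as in \eqref{xi} exists on $U=D(r)$. For any elliptic data, the metrics $e^{2t\xi}g_0$ then have $f>1$ and $H>\cot r$ for small $t>0$. So the restriction $r\leq\pi/2$ in Theorem \ref{BCE} is necessary for every elliptic data, as was known for the scalar curvature \cite{HW}.
\end{remark}

\section{Appendix A: comparison principle}

Strong comparison principles for viscosity solutions of conformally invariant equations are proved in \cite{LNW} under structural assumptions on the operator. Here we compare only with round metrics, and \eqref{Osgood} is enough. Throughout, $\C$ is an Osgood condition, and $\bar g=e^{2\bar\rho}g_0$ is a metric on $\s^n$ of constant curvature at most one.

\begin{lemma}[Hopf Lemma]\label{Hopf}
Let $D$ be a $\bar g$-geodesic ball smaller than a hemisphere, and let $\rho\in C^0(\ov D)$. Assume that $e^{2\rho}g_0$ is a weak supersolution to $\C$ in $D$ and that $\rho>\bar\rho$ in $D$. If $\rho(x)=\bar\rho(x)$ at some $x\in\partial D$ at which $\partial_\nu\rho$ exists, then $\partial_\nu(\rho-\bar\rho)(x)>0$.
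\end{lemma}

\begin{proof}
After a M\"obius transformation, $\bar g=c^2g_0$ with $c\geq1$. In cylindrical coordinates about the center of $D$ we have $g_0=\sech^2t\,(dt^2+g_{\s^{n-1}})$, and $D$ corresponds to $\{t<t_0\}$ with $t_0<0$. Write $e^{2\rho}g_0=c^2U^2(dt^2+g_{\s^{n-1}})$. Then $U\geq\sech t$ for $t\leq t_0$, with strict inequality for $t<t_0$.

Condition \eqref{Osgood} forces $\beta(0^+)=0$. For small $s>0$, the function
\[
\gamma(s)=s+\int_1^2\beta(\tau s)\,d\tau
\]
is continuous and satisfies $\beta(s)<\gamma(s)\leq s+\beta(2s)$. Hence $\gamma(0^+)=0$ and $\int_0ds/(s+\gamma(s))=\infty$. Put $\varphi_*=e^{-2}\sech t_0$. For small $\epsilon>0$, the relation
\[
\int_y^\epsilon\frac{ds}{s+\gamma(s)}=\log\frac\varphi{\varphi_*}
\]
therefore defines a $C^1$ function $y(\varphi)\in(0,\epsilon]$ for all $\varphi\geq\varphi_*$. It satisfies $y+\varphi y'=-\gamma(y)$. Solve
\[
\varphi_t=\varphi\sqrt{1-\varphi^2(1+2y(\varphi))},\qquad\varphi(t_0)=\sech t_0,
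\]
on $[t_0-2,t_0]$. For small $\epsilon$ the solution exists and is increasing, and it stays above $\varphi_*$ since $\varphi_t\leq\varphi$. It converges uniformly to $\sech t$ as $\epsilon\to0$.

By \eqref{rot}, the $C^2$ metric $\varphi^2(dt^2+g_{\s^{n-1}})$ has eigenvalues $(\frac12+y,\dots,\frac12+y,\frac12-\gamma(y))$. This vector is not in $\C$, since $\gamma>\beta$. Its entries are positive for small $\epsilon$, so its multiple by $c^{-2}$ is not in $\C$ either. Consequently no translate $\varphi(t-\tau)$, $0\leq\tau\leq1$, can touch $U$ from below at an interior point of the annulus $\mathcal A=\{t_0-1\leq t\leq t_0\}$.

Fix $\epsilon$ so small that $\varphi(t_0-1)<U$ on $\{t=t_0-1\}$ and $\varphi(t-1)<\sech t$ on $\mathcal A$. Then $\varphi(t-\tau)<U$ on $\partial\mathcal A$ for all $\tau\in(0,1]$, and on all of $\mathcal A$ for $\tau=1$. As $\tau$ decreases to $0$ there can be no first contact, so $\varphi\leq U$ on $\mathcal A$. Equality holds at $x$. Since $y>0$, we conclude that
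\[
\partial_tU(x)\leq\varphi_t(t_0)<\sech'(t_0).
\]
The vector $\partial_t$ points outward, so this is the assertion.
\end{proof}

\begin{lemma}[Strong Maximum Principle]\label{SMP}
Let $\Omega\subset\s^n$ be a connected open set, and let $\rho:\Omega\to(-\infty,+\infty]$ be continuous. Assume that $e^{2\rho}g_0$ is a weak supersolution to $\C$ on $\{\rho<\infty\}$ and that $\rho\geq\bar\rho$. If $\rho=\bar\rho$ at some point, then $\rho\equiv\bar\rho$.
\end{lemma}

\begin{proof}
Otherwise the closed set $F=\{\rho=\bar\rho\}$ has a boundary point in $\Omega$. Near that point there is a small ball $D$, disjoint from $F$, with $\ov D\subset\{\rho<\infty\}$ and with a point $x\in\partial D\cap F$. Since $\bar\rho$ touches $\rho$ from below at $x$, the function $\rho$ is differentiable there and $\nabla(\rho-\bar\rho)(x)=0$. This contradicts Lemma \ref{Hopf}.
\end{proof}

\end{document}
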